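\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mZ}{\mathcal{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Rm}{\operatorname{Rm}}

\begin{document}

\title[Riesz transforms of every order]{Riesz transforms of every order for elliptic operators on asymptotically conic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be an asymptotically conic manifold of dimension $n$, and let $P$ be a self-adjoint elliptic system of order $\ell$ on $M$ which is asymptotically homogeneous at infinity. For every $m\geq1$ we determine the exact set of $p\in(1,\infty)$ for which the Riesz transform $\nabla^m|P|^{-m/\ell}$ is bounded on $L^p$. No assumption is made on the sign of $P$, its zero modes or its zero-resonances. The answer is read off from the growth of the solutions of $P^Nu=0$.

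This extends to all orders, and to all such systems, the theorems of Guillarmou and Hassell on the first order Riesz transform of $\Delta_g+V$. For the Laplacian on a manifold other than $\RR^n$, $n\geq3$, the range is $m-n/p<\min(\nu_1-\nu_0,2)$, where $\nu_0$ and $\nu_1$ are given by the two lowest eigenvalues of the cross-section. For a nonzero short range potential without zero modes or zero-resonances it is $1<p<n/m$.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the $L^p$ boundedness of Riesz transforms of arbitrary order on asymptotically conic manifolds. Let $(M,g)$ be a complete connected manifold of dimension $n\geq2$. Suppose that $r:M\to[1,\infty)$ is smooth and proper, and that $\{r>2\}$ is identified with $(2,\infty)_r\times Y$, where $(Y,g_Y)$ is closed and possibly disconnected. Fix $\delta>0$. We say that a function $a(r,y)$ \emph{has limit} $a^0(y)$ if
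\[
(r\partial_r)^i\partial_y^\alpha(a-a^0)=O(r^{-\delta})\quad\text{for all }i,\alpha .
\]
The metric $g$ is \emph{asymptotically conic} if its coefficients in the coframe $dr,\,r\,dy$ have as limits those of $g_0=dr^2+r^2g_Y$. Scattering metrics are the case $\delta=1$, with boundary defining function $1/r$.

Our first example is the Schr\"odinger operator
\begin{equation}\label{schr}
P=\Delta_g+V,\qquad V\text{ smooth and real},\quad r^2V\text{ has limit }0,
\end{equation}
where $\Delta_g\geq0$. Its Riesz transform of order $m$ is $T_m=\nabla^m(P_>)^{-m/2}$, where $P_>$ is the part of $P$ in the spectral interval $(0,\infty)$. Let $0=\lambda_0\leq\lambda_1\leq\cdots$ be the eigenvalues of $\Delta_Y$, repeated with multiplicity, and put $\nu_i=\sqrt{(n-2)^2/4+\lambda_i}$. Thus $\nu_1=\nu_0$ exactly when $M$ has several ends.

Following work of Li \cite{Li} on cones and of Carron--Coulhon--Hassell \cite{CCH} on Euclidean ends, Guillarmou and Hassell \cite[Theorems 1.2 and 1.3]{GH1} found the range of $p$ for $T_1$. They assume that $n\geq3$, that $V=O(r^{-3})$, and that there are no zero modes or zero-resonances, that is, no nonzero solutions of $Pu=0$ tending to $0$ at infinity. In \cite{GH2} they allowed zero modes under further decay conditions. Guillarmou--Sher \cite{GS} treated the first order transform of the Hodge Laplacian, and Hassell--Lin \cite{HL} treated inverse square potentials on cones. For recent first order results on more general manifolds see \cite{CJLL,He}.

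Less is known in higher order. Carron \cite{Ca} raises the question of the second order transform on manifolds with quadratic curvature decay. When $m$ is the order of $P$, the problem is close to the weighted elliptic theory of \cite{LM,Ba}. The Calder\'on--Zygmund inequalities of \cite{GP,HW} contain a term $\|u\|_p$, so they do not see low energies. On $\RR^n$ there are results for inverse square potentials \cite{KMVZZ} and for higher order operators with subcritical potentials \cite{DDY}. The work closest to ours is that of Kr\"oncke--Petersen \cite{KP}. They prove upper bounds for $\nabla^me^{-tP}$ on ALE manifolds, when $P$ is the square of a Dirac type operator whose zero modes are $O(r^{-n})$. They also observe that the thresholds in $p$ are tied to a Liouville property of polyharmonic sections. We show that a property of this kind is necessary and sufficient for the Riesz transforms themselves.

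We begin with the operators \eqref{schr}. Define the \emph{order} of a function or section $u$ by
\[
b(u)=\inf\{\gamma\in\RR:\ r^{-\gamma}u\in L^2(M)\},
\]
so that $r^s$ has order $s+n/2$. Set
\begin{equation}\label{sigma}
\sigma=\inf\{|b(u)|:\ Pu=0,\ u\neq0\},\qquad \theta=\frac np-\frac n2 .
\end{equation}

\begin{theo}\label{th1}
Let $P$ be as in \eqref{schr}, $m\geq1$ and $1<p<\infty$. If $n=2$, assume that $(m,p)\neq(1,2)$.

(i) If $V\equiv0$ and $M$ is not isometric to $\RR^n$, then
\[
T_m\text{ is bounded on }L^p\iff m-\frac np<\min(\nu_1-\nu_0,\,2).
\]

(ii) If $V\not\equiv0$, then $\sigma\leq n/2$ and
\[
T_m\text{ is bounded on }L^p\iff m-\sigma<\theta<\sigma .
\]
In the absence of zero modes and zero-resonances, $\sigma=n/2$ and the range is $1<p<n/m$.
\end{theo}

For $m=1$ this contains the Riesz transform theorems of \cite{GH1,GH2}. The one case left out when $n=2$ is decided by Theorem \ref{th2} below.

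\begin{remark}
The number $2$ in (i) has no effect when $m\leq2$. It comes from a solution of $\Delta_gu=1$, rather than from a harmonic function. As a consequence, $\RR^n$ is the only asymptotically conic manifold on which $\nabla^{n+2}\Delta_g^{-(n+2)/2}$ is bounded on any $L^p$, $1<p<\infty$. On a nonflat manifold with one Euclidean end, the range for $m\geq2$ is $1<p<n/(m-1)$.
\end{remark}

We turn to systems. All vector bundles are pulled back from $Y$ over the ends, tensor bundles by means of the coframe above. They carry Hermitian metrics with positive definite limits. A differential operator $D$ with smooth coefficients is \emph{conic of order $m$} if near infinity
\[
D=r^{-m}\sum_{j+|\alpha|\leq m}a_{j\alpha}(r,y)(r\partial_r)^j\partial_y^\alpha ,
\]
where the matrices $a_{j\alpha}$ have limits. Replacing them by their limits gives the \emph{model} $D_0$ on the cone $(0,\infty)\times Y$. Let $E$ be a bundle with a unitary connection $\nabla$ that is conic of order $1$. Then $\nabla^m$ is conic of order $m$. Our standing assumption is that
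\begin{equation}\label{hyp}
\begin{gathered}
P\text{ is formally self-adjoint on }E\text{ and conic of order }\ell\geq1,\\
\text{and both }P\text{ and }P_0\text{ are elliptic of order }\ell .
\end{gathered}
\end{equation}
This covers Dirac operators, Hodge and Lichnerowicz Laplacians, and $\Delta_g^k+V$ whenever $r^{2k}V$ has a limit, of any size and sign.

For $D$ conic of order $m\geq1$, we define $T=D|P|^{-m/\ell}$ by
\begin{equation}\label{Tdef}
\la Tf,h\ra=\int_{\lambda\neq0}|\lambda|^{-m/\ell}\,d\mu_{f,D^*h}(\lambda),\qquad f,h\in C_c^\infty,
\end{equation}
where $\mu_{f,f'}$ is the spectral measure of $P$ for the pair $f,f'$. To say that $T$ is \emph{bounded on $L^p$} means that these integrals converge absolutely and are bounded by $C\|f\|_p\|h\|_{p'}$. The same convention, with $\lambda>0$, applies to $T_m$.

Let $\mN_\gamma$ be the space of $u\in r^\gamma L^2$ such that $P^Nu=0$ for some $N$. It is finite dimensional, and for $\gamma\leq0$ it consists of zero modes. For $\gamma\geq0$ put
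\begin{equation}\label{Zdef}
\mZ_\gamma=\{u\in\mN_\gamma:\ u\perp\mN_{-\gamma}\},\qquad
\sigma_D=\sup\{\gamma\geq0:\ D\mZ_\gamma=0\}.
\end{equation}
We define $\sigma$ by \eqref{sigma}, and will see that $\sigma=\sigma_{\Id}\leq\sigma_D$. Throughout, $A_\rho=\{\rho\leq r<2\rho\}$, and sums over $\rho$ and $R$ run over $1,2,4,\dots$ unless stated otherwise.

\begin{theo}\label{th2}
Assume \eqref{hyp}. Let $D$ be conic of order $m\geq1$, and let $1<p<\infty$.

(i) If $m-\sigma_D<\theta<\sigma$, then $T$ is bounded on $L^p$.

(ii) If $|\theta|<\sigma$ and $\theta<m-\sigma_D$, then $T$ is not bounded on $L^p$.

(iii) Suppose that $|\theta|<\sigma$ and $\theta=m-\sigma_D$, and fix $\gamma>\sigma_D$ sufficiently close to $\sigma_D$. Then $T$ is bounded on $L^p$ if and only if the Hardy inequality
\begin{equation}\label{H}
\sum_\rho\Big\|\sum_{R\geq\rho}D\omega_R\Big\|_{L^p(A_\rho)}^p\leq C\sum_R\Big(R^{-\sigma_D}\big\|(1+r/R)^{-\gamma}\omega_R\big\|_2\Big)^p
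\end{equation}
holds for finitely supported sequences $(\omega_R)$ in the finite dimensional space $\mZ_\gamma$.
\end{theo}

For covariant derivatives the restriction $|\theta|<\sigma$ can be removed, so that every $p$ is accounted for. Write $\sigma_m$ for $\sigma_{\nabla^m}$.

\begin{theo}\label{th3}
Assume \eqref{hyp}, and let $m\geq1$ and $1<p<\infty$. If $n/p\notin\{1,\dots,m\}$, then
\[
\nabla^m|P|^{-m/\ell}\text{ is bounded on }L^p\iff m-\sigma_m<\theta<\sigma .
\]
If $n/p\in\{1,\dots,m\}$ the same is true, except that the operator is also bounded when $\theta=m-\sigma_m<\sigma$ and \eqref{H} holds.
\end{theo}

\begin{remark}
The exception does occur. On a surface with two conic ends, the Laplacian has $\sigma=1$, and $\sigma_{\nabla}=1$ because there is a nonconstant harmonic function of logarithmic growth. So $p=2$ is the endpoint for $m=1$, and $T_1$ is an isometry on $L^2$. In general an endpoint can be attained only if logarithms appear in the leading asymptotics; see Lemma \ref{conseq}. The exponents $p=n/j$ are exceptional in \cite{KP} as well.
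\end{remark}

We do not construct a parametrix for the resolvent. Instead we use Fredholm theory for a high power of $P$ to show that a section of frequency about $1/R$ is close to an element of $\mZ_\gamma$ on $\{r\leq R\}$. Zero modes enter only through the orthogonality condition in \eqref{Zdef}. That regularity of null solutions should control Riesz transforms is an idea familiar from Shen \cite{Sh} and Carron \cite{Ca}, and Fredholm estimates are used for a related purpose in \cite{KP}.

\section{Preliminaries}

\subsection{Interior estimates}
We write $A\lesssim B$ for $A\leq CB$, and $A\asymp B$ if also $B\lesssim A$. Balls of radius $t$ in $M$ have volume $O(t^n)$, and
\[
|r(z)-r(z')|\lesssim d(z,z')\lesssim r(z)+r(z').
\]
There is $c>0$ such that the balls $B(z,t)$ with $0<t\leq c\,r(z)$, rescaled to unit size, have uniformly bounded geometry. On them $t^\ell P$ is uniformly elliptic, with coefficients bounded in $C^\infty$. Hence, for each $N\geq1$,
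\begin{equation}\label{int}
\sum_{i\leq\ell N}t^i\|\nabla^iu\|_{L^2(B(z,t/2))}\lesssim\|u\|_{L^2(B(z,t))}+t^{\ell N}\|P^Nu\|_{L^2(B(z,t))}.
\end{equation}
We will sum this over coverings of bounded multiplicity, and combine it with the Sobolev embedding at scale $t$. It shows in particular that all powers of $P$ are essentially self-adjoint on $C_c^\infty$.

Let $\Pi_0$ be the orthogonal projection onto $\ker_{L^2}P$, and let $\Pi=\Id-\Pi_0$. Fix a smooth nonincreasing function $\chi$, equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$, and put $\chi_R=\chi(r/R)$.

\subsection{Weighted spaces and null solutions}
Let $L^2_\gamma=r^\gamma L^2$, and let $H^k_\gamma$ be the space of $u$ with $r^i\nabla^iu\in L^2_\gamma$ for all $i\leq k$. We use the following classical result; see \cite{LM} and \cite[Chapters 5 and 6]{Me}.

\begin{theo}\label{fred}
Let $Q$ be conic of order $k$, with $Q$ and $Q_0$ elliptic. There is a closed discrete set $\Gamma(Q)\subset\RR$ with the following properties.

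(i) For $\gamma\notin\Gamma(Q)$, the map $Q:H^k_\gamma\to L^2_{\gamma-k}$ is Fredholm. Its range is the annihilator of $\ker Q^*\cap L^2_{k-\gamma}$.

(ii) If $Qu=0$ and $b=b(u)$ is finite, then $b\in\Gamma(Q)$ and $u=u_0+O(r^{b-n/2-\eps})$ for some $\eps>0$. The remainder estimate is stable under $r\partial_r$ and $\partial_y$. Here $u_0$ is a nonzero solution of $Q_0u_0=0$, and is a finite sum of terms $r^s(\log r)^j\phi(y)$ with $\operatorname{Re}s=b-n/2$.
\end{theo}

Part (ii) comes from the usual shift of contour in the Mellin transform of $Q_0u=(Q_0-Q)u$, whose right side gains a factor $r^{-\delta}$.

In (ii), let $\kappa=\kappa(u)$ be the highest power of $\log r$ in $u_0$, and let $u_\infty=\sum r^{s_i}\phi_i(y)$ be its coefficient. Terms with distinct $s_i$ are linearly independent on $(1,2)\times Y$. By scaling, for large $\rho$,
\begin{equation}\label{size}
\|u\|_{L^2(A_\rho)}\asymp\rho^{b}(\log\rho)^\kappa .
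\end{equation}
In particular $u\in L^2_\gamma$ if and only if $b(u)<\gamma$. In the same way, if $D$ is conic of order $m$ and $D_0u_\infty\neq0$, then for $1\leq q<\infty$ and large $\rho$,
\begin{equation}\label{sizeD}
\|Du\|_{L^q(A_\rho)}\asymp\rho^{b-m+n/q-n/2}(\log\rho)^\kappa .
\end{equation}

If $u\in\mN_\gamma$, then $P^ju\in\mN_{\gamma-\ell j}$ by \eqref{int}, and $\mN_0=\ker_{L^2}P$ by self-adjointness. So $P^N$ annihilates $\mN_\gamma$ once $N$ is large in terms of $\gamma$, and $\mN_\gamma$ is finite dimensional by Theorem \ref{fred}. For $\gamma\geq0$ we have
\[
\mN_\gamma=\mN_{-\gamma}\oplus\mZ_\gamma .
\]
The spaces $\mZ_\gamma$ increase with $\gamma$. For $\gamma'>\gamma$ close to $\gamma$, the space $\mZ_{\gamma'}$ does not depend on $\gamma'$, and we denote it by $\mZ_{\gamma+}$. It consists of the elements of order $\leq\gamma$ that are orthogonal to all zero modes of order $<-\gamma$.

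\begin{lem}
We have $\sigma=\sigma_{\Id}$.
\end{lem}
\begin{proof}
We show that $\mZ_\gamma\neq0$ if and only if $Pv=0$ has a solution with $-\gamma\leq b(v)<\gamma$. Such a solution lies in $\mN_\gamma\setminus\mN_{-\gamma}$, so $\mZ_\gamma\neq0$.

Conversely, take $0\neq u\in\mZ_\gamma$, and let $v=P^ju$ with $j$ maximal subject to $v\neq0$. Then $Pv=0$ and $b(v)<\gamma$. Suppose that $v\in\mN_{-\gamma}$. If $j=0$, then $\la v,v\ra=0$ by the definition of $\mZ_\gamma$. If $j\geq1$, integration by parts gives $\la v,v\ra=\la P^{j-1}u,Pv\ra=0$. Both are impossible, so $b(v)\geq-\gamma$.
\end{proof}

\subsection{Covariant derivatives}
The special properties of $\nabla^m$ that we need are collected in the next lemma, which is proved in the appendix.

\begin{lem}\label{cov}
Let $D=\nabla^m$.

(i) If $Du=0$ and $u\to0$ at infinity, then $u=0$. Hence $\sigma_m=\sigma$ if $\sigma<n/2$.

(ii) If $u\in\mN_\gamma$ has finite order and $D_0u_\infty=0$, then $b(u)-n/2\in\{0,\dots,m-1\}$.

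(iii) If $1<p<n/m$ and $v\in L^{p'}$ is smooth, then $\|r^{-m}v\|_p\lesssim\|Dv\|_p$.

(iv) If a nonconstant function $u$ satisfies $Du=0$, then $M$ is isometric to $\RR^n$.
\end{lem}

\section{Spectral cutoffs at low energy}

\subsection{Approximation by null solutions}
Given $\gamma>0$ and $N$, set
\[
[u]_R=\|(1+r/R)^{-\gamma}u\|_2+R^{\ell N}\|(1+r/R)^{-\gamma}P^Nu\|_2 .
\]

\begin{lem}\label{approx}
Let $0<\gamma<\ell N$ and $\gamma\notin\Gamma(P^N)$. Suppose that $R\geq1$, $[u]_R<\infty$ and $u\perp\mN_{-\gamma}$. Then $\chi_Ru=\omega+\eta$, where $\omega\in\mZ_\gamma$ and
\[
\|\eta\|_{H^{\ell N}_\gamma}\lesssim R^{-\gamma}[u]_R,\qquad \|(1+r/R)^{-\gamma}\omega\|_2\lesssim[u]_R .
\]
The constants do not depend on $u$ or $R$.
\end{lem}
\begin{proof}
By \eqref{int}, the section $P^N\chi_Ru=\chi_RP^Nu+[P^N,\chi_R]u$ has $L^2$ norm $O(R^{-\ell N}[u]_R)$. It is supported in $\{r\leq3R\}$ and $\ell N>\gamma$, so its norm in $L^2_{\gamma-\ell N}$ is $O(R^{-\gamma}[u]_R)$. Theorem \ref{fred}(i) therefore gives $\chi_Ru=\omega_1+\eta_1$, with $\omega_1\in\mN_\gamma$ and $\|\eta_1\|_{H_\gamma^{\ell N}}\lesssim R^{-\gamma}[u]_R$.

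Write $\omega_1=\psi_1+\omega$, with $\psi_1\in\mN_{-\gamma}$ and $\omega\in\mZ_\gamma$. For $\psi\in\mN_{-\gamma}$, the orthogonality of $u$ to $\psi$ gives
\[
|\la\psi_1,\psi\ra|=|\la(1-\chi_R)u,\psi\ra+\la\eta_1,\psi\ra|\lesssim R^{-\gamma}[u]_R\,\|\psi\|_{L^2_{-\gamma}}.
\]
Since $\mN_{-\gamma}$ is finite dimensional, $\eta=\eta_1+\psi_1$ satisfies the first estimate. The second follows from $\omega=\chi_Ru-\eta$ and $(1+r/R)^{-\gamma}\leq(R/r)^\gamma$.
\end{proof}

\subsection{Kernel estimates}
Let $\varphi\in C_c^\infty(\RR\setminus\{0\})$. For any $R>0$, put
\[
\Phi_R=\varphi(R^\ell P),\qquad t=\min(r(z),R),\qquad t'=\min(r(z'),R).
\]
Note that $(R^\ell P)^j\Phi_R$ is an operator of the same type for every integer $j$. We write $\tilde\Phi_R$ for such an operator whose symbol is real and equal to $1$ on $\operatorname{supp}\varphi$. Call $\alpha$ \emph{admissible for $D$} if $\alpha=0$ or $0<\alpha<\sigma_D$. The letter $\beta$ always denotes an exponent admissible for $\Id$.

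\begin{prop}\label{kernel}
Let $D$ be conic of order $m\geq0$, and let $\alpha$ be admissible for $D$. For all $i,j,L$, uniformly in $R>0$,
\begin{align}
|\nabla^iD\Phi_Rf(z)|&\lesssim t^{-n/2-m-i}\,(t/R)^\alpha\,\big\|(1+d(z,\cdot)/R)^{-L}f\big\|_2,\label{row}\\
|\nabla_z^i\nabla_{z'}^j(D\Phi_R)(z,z')|&\lesssim t^{-n/2-m-i}\,{t'}^{-n/2-j}\,(t'/R)^\beta\,(1+d(z,z')/R)^{-L}.\label{ker}
\end{align}
The constants depend on $\varphi$ only through its support and finitely many derivatives.
\end{prop}
\begin{proof}
Put $u=\Phi_Rf$, so that $\|u\|_2+R^{\ell N}\|P^Nu\|_2\lesssim\|f\|_2$ for every $N$.

We first prove \eqref{row} with $L=0$. If $\alpha=0$ or $r(z)\geq R$, it follows from \eqref{int} at scale $ct$. Otherwise choose $N$ large, and $\gamma\in(\alpha,\sigma_D)$ outside $\Gamma(P^N)$. The section $u$ is orthogonal to all zero modes, so Lemma \ref{approx} applies. Since $D\omega=0$, we have $Du=D\eta$ near $z$. The Sobolev embedding gives
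\[
|\nabla^iD\eta(z)|\lesssim r(z)^{\gamma-n/2-m-i}R^{-\gamma}\|f\|_2,
\]
as required.

Next suppose that $f$ vanishes on $B(z,d)$, where $d/R$ exceeds a large constant depending on $L$. We claim that
\begin{equation}\label{off}
\|\Phi_Rf\|_{L^2(B(z,cR))}\lesssim(R/d)^L\|f\|_2 .
\end{equation}
Choose cutoffs $\zeta_0,\dots,\zeta_L$ supported in $B(z,d)$ such that:
\begin{itemize}
\item $\zeta_0=1$ on $B(z,cR)$, and $\zeta_{j+1}=1$ within distance $cR$ of $\operatorname{supp}\zeta_j$;
\item $|\nabla^i\zeta_j|\lesssim d^{-i}$, and $r\gtrsim d$ on the support of $\nabla\zeta_j$.
\end{itemize}
If $r(z)$ is a small enough multiple of $d$, we can take functions of $r/d$. Otherwise we take bump functions in a ball about $z$ whose radius is a small multiple of $d$.

Let $U=(R^\ell P-\lambda)^{-1}f$, with $\lambda$ nonreal and in a bounded set. Then $(R^\ell P-\lambda)\zeta_jU=[R^\ell P,\zeta_j]U$. The commutator is a sum of terms $O(R/d)R^i\nabla^i$ with $i<\ell$. We use \eqref{int} at scale $cR$, together with the equation $R^\ell PU=\lambda U$ on $B(z,d)$, to get
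\[
\|\zeta_jU\|_2\lesssim|\operatorname{Im}\lambda|^{-1}(R/d)\|\zeta_{j+1}U\|_2 .
\]
Thus $\|\zeta_0U\|_2\lesssim|\operatorname{Im}\lambda|^{-L-1}(R/d)^L\|f\|_2$. The Helffer--Sj\"ostrand formula \cite[Chapter 8]{DS} writes $\Phi_R$ as an integral of these resolvents against a compactly supported density that is $O(|\operatorname{Im}\lambda|^\infty)$. This proves \eqref{off}.

Apply \eqref{off} to $\Phi_R$ and to $R^{\ell N}P^N\Phi_R$, and then use \eqref{int}. For $f$ as above, this gives
\[
|\nabla^iD\Phi_Rf(z)|\lesssim t^{-n/2-m-i}(R/d)^L\|f\|_2
\]
for every $L$. If $\alpha>0$, take a weighted geometric mean of this bound and the first one, the latter with a slightly larger admissible exponent. This inserts the factor $(t/R)^\alpha$. Decomposing a general $f$ into dyadic shells about $z$ now proves \eqref{row}.

Finally, write $D\Phi_R=(D\Phi_R)\tilde\Phi_R$. By duality, \eqref{row} bounds the kernels of the two factors in weighted $L^2$ spaces of the intermediate variable. The Cauchy--Schwarz and triangle inequalities give \eqref{ker}.
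\end{proof}

\section{Riesz transform}

Fix an even function $\varphi_0\geq0$ in $C_c^\infty(\RR\setminus\{0\})$ such that $\sum_{R\in2^{\mathbb Z}}\varphi_0(R^\ell\lambda)=1$ for $\lambda\neq0$. In this section $\varphi(\lambda)=|\lambda|^{-m/\ell}\varphi_0(\lambda)$, so that formally
\[
T=\sum_{R\in2^{\mathbb Z}}R^mD\Phi_R .
\]

\subsection{Boundedness of the Riesz transform}

\begin{prop}\label{suff}
Suppose that $\theta<\sigma$. Suppose also that either $\theta>m-\sigma_D$, or $\theta=m-\sigma_D$ and \eqref{H} holds. Then $T$ is bounded on $L^p$.
\end{prop}
\begin{proof}
Since $\sigma_D+\sigma>m$, we can choose admissible exponents with $\beta>\theta$ and $\alpha+\beta>m$. For $f,h\in C_c^\infty$ and $R\geq1$, the adjoint of \eqref{row} gives
\[
\|\tilde\Phi_Rf\|_2=O(R^{-\beta}),\qquad \|\tilde\Phi_RD^*h\|_2=O(R^{-\alpha}).
\]
So the dyadic piece of \eqref{Tdef} at $|\lambda|\asymp R^{-\ell}$ has total variation $O(R^{m-\alpha-\beta})$, and \eqref{Tdef} converges absolutely.

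It remains to bound $\sum R^mD\Phi_R$ on $L^p$, uniformly when $R$ is restricted to a finite subset of $2^{\mathbb Z}$. Split this sum as $T'+T''$, where
\[
T'=\sum_\rho1_{A_\rho}\sum_{R<\rho}R^mD\Phi_R,\qquad T''=\sum_\rho1_{A_\rho}\sum_{R\geq\rho}R^mD\Phi_R .
\]

\emph{The operator $T'$.} Consider the block $1_{A_\rho}T'1_{A_{\rho'}}$. If $\rho'\geq4\rho$, then \eqref{ker} bounds its kernel by $C\rho^{-n}(\rho/\rho')^L$, so its norm on $L^p$ is $O((\rho/\rho')^{L-n})$. If $\rho'\leq\rho/4$, its kernel is bounded by
\[
C\sum_{R<\rho}R^{-n/2}{t'}^{-n/2}(t'/R)^\beta(R/\rho)^L\lesssim(\rho\rho')^{-n/2}(\rho'/\rho)^\beta ,
\]
so its norm is $O((\rho'/\rho)^{\beta-\theta})$. Both bounds are summable.

For the remaining blocks it suffices to bound $K=\zeta\sum_{R<\rho}R^mD\Phi_R\,\zeta$, where $\zeta$ is a smooth cutoff to a region $r\asymp\rho$. There $t\asymp t'\asymp R$. By \eqref{ker}, the kernel of $K$ is $O(d(z,z')^{-n})$, and its first derivatives are $O(d(z,z')^{-n-1})$.

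For the $L^2$ bound, \eqref{int} gives $\|\nabla^i\Phi_Rf\|_{L^2(\operatorname{supp}\zeta)}\lesssim R^{-i}\|\tilde\Phi_Rf\|_2$ when $R<\rho$. So for $R\leq S<\rho$,
\begin{align*}
R^mS^m|\la\zeta D\Phi_Rf,\zeta D\Phi_Sf\ra|&=R^mS^m|\la\Phi_Rf,D^*\zeta^2D\Phi_Sf\ra|\\
&\lesssim(R/S)^m\|\tilde\Phi_Rf\|_2\|\tilde\Phi_Sf\|_2 .
\end{align*}
Since $\sum_R\|\tilde\Phi_Rf\|_2^2\lesssim\|f\|_2^2$, the operator $K$ is bounded on $L^2$. After rescaling by $\rho$, the Calder\'on--Zygmund theorem \cite[Chapter I]{St} shows that $K$ is bounded on $L^p$, uniformly in $\rho$. Hence $T'$ is bounded.

\emph{The operator $T''$.} Note that $\sigma_D>0$, since $2\sigma_D\geq\sigma_D+\sigma>m$. If $\theta>m-\sigma_D$, choose $\gamma$ with $\max(0,m-\theta)<\gamma<\sigma_D$. If $\theta=m-\sigma_D$, take $\gamma$ as in \eqref{H}. In both cases we may assume that $\ell N>\gamma+m+n/2$ and $\gamma\notin\Gamma(P^N)$. Put $a_R=R^\theta[\Phi_Rf]_R$ for $R\geq1$. We claim that
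\begin{equation}\label{aR}
\|(a_R)\|_{\ell^p}\lesssim\|f\|_p .
\end{equation}

The two terms in $[\Phi_Rf]_R$ have the same form, so we treat the first, by duality. Let $\|F\|_2=1$ and $G=\Phi_R\big((1+r/R)^{-\gamma}F\big)$. By \eqref{row},
\[
|G(z)|\lesssim t^{-n/2}(t/R)^\beta(1+r(z)/R)^{-\gamma}\,J(z),\qquad J(z)=\|(1+d(z,\cdot)/R)^{-L}F\|_2 .
\]
Here $J\leq1$ and $\|J\|_2\lesssim R^{n/2}$. We use the first of these bounds when $\rho\leq R$. When $\rho>R$ we interpolate between them if $p'\geq2$, and use H\"older's inequality if $p'<2$. The result is
\[
R^\theta\|G\|_{L^{p'}(A_\rho)}\lesssim
\begin{cases}(\rho/R)^{\beta-\theta},&\rho\leq R,\\ (R/\rho)^{\gamma+\min(\theta,0)},&\rho>R.\end{cases}
\]
Both exponents are positive. So $a_R\lesssim\sum_\rho\min(\rho/R,R/\rho)^\eps\|f\|_{L^p(A_\rho)}$, and \eqref{aR} follows from Young's inequality.

Now apply Lemma \ref{approx} to $R^m\Phi_Rf$, obtaining $\omega_R$ and $\eta_R$. On $A_\rho$ we have
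\[
T''f=\sum_{R\geq\rho}D\omega_R+\sum_{R\geq\rho}D\eta_R .
\]
The Sobolev embedding gives
\[
\|D\eta_R\|_{L^p(A_\rho)}\lesssim\rho^{\gamma+\theta-m}\|\eta_R\|_{H^{\ell N}_\gamma}\lesssim(\rho/R)^{\gamma+\theta-m}a_R .
\]
As $\gamma>m-\theta$, the second sum has $L^p(M)$ norm $O(\|f\|_p)$. The first sum vanishes if $\gamma<\sigma_D$. In the endpoint case it is controlled by \eqref{H} and \eqref{aR}, because Lemma \ref{approx} gives $R^{-\sigma_D}\|(1+r/R)^{-\gamma}\omega_R\|_2\lesssim a_R$.
\end{proof}

\begin{remark}
The proof applies equally to $DF(P)$, where $F(0)=0$ and $|F^{(j)}(\lambda)|\leq C_j|\lambda|^{-m/\ell-j}$ for $\lambda\neq0$. Indeed, the dyadic pieces of $F$ rescale to a bounded subset of $C_c^\infty(\RR\setminus\{0\})$. For $P\geq0$ this gives $\|De^{-sP}\Pi\|_{L^p\to L^p}\lesssim s^{-m/\ell}$, $s>0$, in the same range of $p$.
\end{remark}

\subsection{Necessary conditions}
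In this subsection we assume that $T$ is bounded on $L^p$. We let $\tau$ be a number such that $0<\tau<m+\sigma$ and one of the following holds:
\begin{equation}\label{ab}
\text{(a) }\ \tau\leq m-\theta;\qquad\qquad\text{(b) }\ D=\nabla^m,\quad mp<n,\quad\tau\leq\theta .
\end{equation}
We take $N$ large. For smooth $w$ supported in $\{r\leq3R\}$, put
\[
|w|_R=\|w\|_2+R^{\ell N}\|P^Nw\|_2 .
\]
By \eqref{int}, if $P^Nu=0$ then $|\chi_Ru|_R\lesssim\|u\|_{L^2(r\leq4R)}$.

\begin{lem}\label{test}
Let $h\in C_c^\infty$ and $f=D^*h$. There is a sequence $(c_R)$, with $\|c\|_{\ell^{p'}}\lesssim\|h\|_{p'}$ in case (a) and $\|c\|_{\ell^p}\lesssim\|f\|_p$ in case (b), such that
\begin{equation}\label{testineq}
|\la f,\Pi w\ra|\leq c_R\,R^{-\tau}|w|_R
\end{equation}
for all dyadic $R\geq1$ and all smooth $w$ supported in $\{r\leq3R\}$.
\end{lem}
\begin{proof}
Let $v=T^*h\in L^{p'}$. By \eqref{Tdef}, $v$ is the distributional limit of the partial sums of $\sum_{R\in2^{\mathbb Z}}R^m\Phi_Rf$. Hence $Dv=Tf$. For $\ell N>m$ we also have $P^Nv=G(P)f$, where $G(\lambda)=\lambda^N|\lambda|^{-m/\ell}$ and $G(0)=0$. In particular $v$ is smooth and $P^Nv\in L^2$.

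Put $e_\rho=\rho^{\tau-m-n/2}\|v\|_{L^1(A_\rho)}$. H\"older's inequality gives
\[
e_\rho\lesssim\rho^{\tau-m+\theta}\|v\|_{L^{p'}(A_\rho)}\qquad\text{and}\qquad e_\rho\lesssim\rho^{\tau-\theta}\|r^{-m}v\|_{L^p(A_\rho)} .
\]
So $\|e\|_{\ell^{p'}}\lesssim\|h\|_{p'}$ in case (a). In case (b), Lemma \ref{cov}(iii) gives $\|e\|_{\ell^p}\lesssim\|Tf\|_p\lesssim\|f\|_p$.

For $S\in2^{\mathbb Z}$, let $\Psi_S=|S^\ell P|^{m/\ell}\varphi_0(S^\ell P)$. Write $\Psi_S=S^{\ell N}P^N\Psi_S'$, where $\Psi'_S$ is another operator of the type in Proposition \ref{kernel}. By \eqref{row}, $\Psi'_Sw$ decreases rapidly with all its derivatives. We may therefore integrate by parts:
\begin{equation}\label{ident}
S^{-m}\la v,\Psi_Sw\ra=S^{\ell N-m}\la G(P)f,\Psi_S'w\ra=\la f,\varphi_0(S^\ell P)w\ra .
\end{equation}
The sum of the right side over $S$ is $\la f,\Pi w\ra$.

Choose $\beta$ with $\tau<m+\beta$, and set
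\[
W_S=\min(r,S)^{-n/2}\min(r/S,1)^\beta(1+r/S)^{-L}.
\]
For $S\geq R$, the estimate \eqref{row} gives $|\Psi_Sw|\lesssim W_S|w|_R$. For $S<R$, we apply it to $S^{\ell N}\Psi_S'(P^Nw)$ and obtain
\[
|\Psi_Sw|\lesssim(S/R)^{\ell N-\beta-n/2}\,W_R\,|w|_R .
\]
Taking $\ell N>m+\beta+n/2$ and $L>m+n/2$, we find that
\[
\sum_SS^{-m}|\Psi_Sw|\lesssim|w|_R\,R^{-m}r^{-n/2}\min\big((r/R)^\beta,(R/r)^m\big).
\]
Inserting this in \eqref{ident} gives \eqref{testineq}, with
\[
c_R=C\sum_\rho\min\big((\rho/R)^{m+\beta-\tau},(R/\rho)^\tau\big)\,e_\rho .
\]
Young's inequality completes the proof.
\end{proof}

\begin{lem}\label{conseq}
For every $h\in C_c^\infty$, the zero mode $\Pi_0D^*h$ has order $<-\tau$. Every $u\in\mZ_{\tau+}$ with $Du\neq0$ has $b(u)=\tau$ and $\kappa(u)\geq1$. In particular $\sigma_D\geq\tau$.
\end{lem}
\begin{proof}
Let $f=D^*h$ and $\psi=\Pi_0f$, and note that $c_R\to0$. Suppose that $b=b(\psi)$ is finite, and take $w=(\chi_R-\chi_{R/4})\psi$. For large $R$ we have $\la f,w\ra=0$, so
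\[
|\la f,\Pi w\ra|=\la\psi,w\ra\geq\|\psi\|^2_{L^2(A_R)}.
\]
Also $|w|_R\lesssim R^b(\log R)^\kappa$. By \eqref{size} and \eqref{testineq}, $R^b(\log R)^\kappa=o(R^{-\tau})$. Hence $b<-\tau$.

Now let $u\in\mZ_{\tau+}$, and suppose that $b(u)<\tau$, or that $b(u)=\tau$ and $\kappa(u)=0$. Then $|\chi_Ru|_R=O(R^\tau)$, so $\la f,\Pi\chi_Ru\ra\to0$. By the first part,
\[
\la f,\Pi_0\chi_Ru\ra=\la\psi,\chi_Ru\ra\to\la\psi,u\ra=0 .
\]
Therefore $\la h,Du\ra=\lim\la f,\chi_Ru\ra=0$. As $h$ is arbitrary, $Du=0$. In particular $D\mZ_\tau=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Proposition \ref{suff} gives (i), and the sufficiency in (iii). Suppose that $T$ is bounded, that $|\theta|<\sigma$, and that $\tau:=m-\theta\geq\sigma_D$. Then $0<\tau<m+\sigma$ and (a) holds. Lemma \ref{conseq} gives $\tau=\sigma_D$, which proves (ii).

It remains to deduce \eqref{H}. Given $(\omega_R)$, put
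\[
w=\sum_R\chi_R\omega_R,\qquad a_R=R^{-\tau}\|(1+r/R)^{-\gamma}\omega_R\|_2 .
\]
Then $|\chi_R\omega_R|_R\lesssim R^\tau a_R$, so Lemma \ref{test} gives $|\la D^*h,\Pi w\ra|\lesssim\|h\|_{p'}\|a\|_{\ell^p}$.

Let $(\psi_i)$ be an orthonormal basis of $\mN_{-\gamma}$. By Lemma \ref{conseq} this space contains $\Pi_0D^*h$, so
\[
|\la D^*h,\Pi_0w\ra|\leq\sum_i|\la h,D\psi_i\ra|\,|\la\psi_i,w\ra| .
\]
Here $D\psi_i\in L^p$, since $\psi_i\in L^2$ and $\theta<m$. Moreover
\[
|\la\psi_i,\chi_R\omega_R\ra|=|\la\psi_i,(1-\chi_R)\omega_R\ra|\lesssim R^{\tau-\gamma}a_R .
\]
Combining these estimates gives $\|Dw\|_p\lesssim\|a\|_{\ell^p}$.

On $A_\rho$ we have $w=\sum_{R\geq\rho}\omega_R+\chi_{\rho/2}\omega_{\rho/2}$, where the last term is absent if $\rho=1$. By \eqref{int}, $\|D(\chi_{\rho/2}\omega_{\rho/2})\|_{L^p(A_\rho)}\lesssim a_{\rho/2}$. This proves \eqref{H}.
\end{proof}

\subsection{Proof of Theorem \ref{th3}}
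Let $D=\nabla^m$. Sufficiency is Proposition \ref{suff}, so suppose that $T$ is bounded on $L^p$.

We first show that $|\theta|<\sigma$. This is automatic if $\sigma\geq n/2$. Assume then that $\sigma<n/2$, so that $\sigma_m=\sigma$ by Lemma \ref{cov}(i). Lemma \ref{conseq} shows that no $\tau\in(\sigma,m+\sigma)$ can satisfy \eqref{ab}. From (a) we get $\theta\geq m-\sigma$. Hence $\theta>-\sigma$ and $n/p>m$. From (b) we then get $\theta\leq\sigma$.

Suppose that $\theta=\sigma$. Then $\sigma\geq m/2$, and (b) holds with $\tau=\sigma$. Choose $0\neq u\in\mZ_{\sigma+}$. By Lemma \ref{cov}(i), $Du\neq0$. So $b(u)=\sigma$ by Lemma \ref{conseq}, and $D_0u_\infty\neq0$ by Lemma \ref{cov}(ii). Let $\kappa=\kappa(u)$, and take
\[
h=\chi_R\,r^{2m-2\sigma}Du,\qquad f=D^*h,\qquad w=\chi_{2R}\,u .
\]
Then $|f|\lesssim r^{-n/p}(\log2r)^\kappa$, so $\|f\|_p\lesssim(\log R)^{\kappa+1/p}$. By \eqref{sizeD},
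\[
\la f,w\ra=\la h,Du\ra\gtrsim(\log R)^{2\kappa+1}.
\]
On the other hand, Lemma \ref{test} gives $|\la f,\Pi w\ra|\lesssim(\log R)^\kappa\|f\|_p$. To bound $\la f,\Pi_0w\ra$, expand $\Pi_0f$ in an orthonormal basis $(\psi_i)$ of the zero modes of order $<-\sigma$. These lie in $L^{p'}$ since $p'>2$, and $\la\psi_i,w\ra$ is bounded as $R\to\infty$. So $|\la f,\Pi_0w\ra|\lesssim\|f\|_p$. Altogether
\[
(\log R)^{2\kappa+1}\lesssim(\log R)^{2\kappa+1/p},
\]
which is false for large $R$. Thus $|\theta|<\sigma$.

By Theorem \ref{th2}, either $\theta>m-\sigma_m$, or $\theta=m-\sigma_m$ and \eqref{H} holds. In the second case, choose $u\in\mZ_{\sigma_m+}$ with $Du\neq0$. By Lemma \ref{conseq}, $b(u)=\sigma_m$. Applying \eqref{H} to the sequence whose only nonzero term is $\omega_R=u$ gives
\[
\|Du\|_{L^p(r<2R)}\lesssim(\log R)^{\kappa(u)} .
\]
If $D_0u_\infty\neq0$, then \eqref{sizeD} shows that the left side is at least a multiple of $(\log R)^{\kappa(u)+1/p}$. So $D_0u_\infty=0$. By Lemma \ref{cov}(ii), the number $m-n/p=\sigma_m-n/2$ lies in $\{0,\dots,m-1\}$. That is, $n/p\in\{1,\dots,m\}$. \qed

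\section{Riesz transform when $P$ is a Schr\"odinger operator}

We now prove Theorem \ref{th1}. The operator \eqref{schr} has finitely many negative eigenvalues. By Agmon's estimates \cite{Ag}, their eigenfunctions decrease rapidly with all derivatives. So $T_m$ differs from $\nabla^m|P|^{-m/2}$ by an operator bounded on every $L^p$, and Theorem \ref{th3} applies.

Separation of variables on the cone gives $\Gamma(P)=\{1\pm\nu_i\}$. It also shows that a solution of $Pu=0$ of finite order has $\kappa(u)=0$, except possibly when $n=2$ and $b(u)=1$. By the relative index theorem \cite{LM,Me}, for $\gamma>1$ outside $\Gamma(P)$,
\begin{equation}\label{index}
\dim(\ker P\cap L^2_\gamma)-\dim(\ker P\cap L^2_{2-\gamma})=\#\{i:\ 1+\nu_i<\gamma\}.
\end{equation}
Note that $1+\nu_0=n/2$.

\subsection{The case $V\not\equiv0$}
Take $\gamma$ slightly larger than $n/2$ in \eqref{index}. This yields a solution with $2-n/2\leq b(u)\leq n/2$, so $\sigma\leq n/2$. If no nonzero solution tends to $0$ at infinity, then $\sigma=n/2$.

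Let $u$ be a solution with $|b(u)|=\sigma$, and let $\omega$ be its component in $\mZ_{\sigma+}$. Then $\omega$ is a nonzero solution of $P\omega=0$ and grows at most logarithmically. If $\nabla^m\omega=0$, then $\omega$ is a polynomial along every geodesic, and hence constant. This is impossible since $V\not\equiv0$. So $\nabla^m\omega\neq0$ and $\sigma_m=\sigma$.

It remains to exclude the endpoint $\theta=m-\sigma<\sigma$. If $T_m$ were bounded there, Lemma \ref{conseq} would give $b(\omega)=\sigma$ and $\kappa(\omega)\geq1$. This forces $n=2$ and $\sigma=1$, and then $(m,p)=(1,2)$, which we have excluded. This proves (ii).

\subsection{The case $V\equiv0$}
By the maximum principle, no nonzero harmonic function has order $<n/2$. So there are no zero modes, $\sigma=n/2$, and $\mZ_\gamma=\mN_\gamma$. For $\gamma>1$ outside $\Gamma(P)$, the second term in \eqref{index} vanishes, and $\Delta_g:H^2_\gamma\to L^2_{\gamma-2}$ is onto. Put
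\[
\tau=\frac n2+\min(\nu_1-\nu_0,2).
\]

Let $u\in\mN_\gamma$ with $\gamma<\tau$. Then $\Delta_gu\in\mN_{\gamma-2}$, and this space is zero because $\gamma-2<n/2$. So $u$ is harmonic, and it is constant by \eqref{index}. Hence $\sigma_m\geq\tau$.

We next find a nonconstant $u\in\mN_\gamma$, for all $\gamma>\tau$, of order $\tau$. If $\nu_1-\nu_0\leq2$, then \eqref{index} provides a nonconstant harmonic function of order $1+\nu_1=\tau$. If $\nu_1-\nu_0>2$, we use
\[
\Delta_g(-r^2/2n)=1+O(r^{-\delta}).
\]
By surjectivity, the error can be removed by adding an element of $H^2_{n/2+2-\eps}$, for small $\eps>0$. This gives $u$ with $\Delta_gu=1$, $b(u)=n/2+2=\tau$ and $\kappa(u)=0$.

Since $M$ is not $\RR^n$, Lemma \ref{cov}(iv) shows that $\nabla^mu\neq0$ in both cases. Thus $\sigma_m=\tau$. By Lemma \ref{conseq}, boundedness at $\theta=m-\tau$ would force $\kappa(u)\geq1$. This requires $n=2$ and $\tau=1$, so again $(m,p)=(1,2)$. The range is therefore $\theta>m-\tau$, which is the condition in (i). \qed

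\section{Appendix: proof of Lemma \ref{cov}}

If $\nabla^mu=0$, then along any geodesic $u$ is a polynomial of degree $<m$ in a parallel frame.

(i) Every point of $M$ is the origin of a geodesic ray, and a polynomial tending to zero along this ray vanishes. This proves the first claim. The second follows because the elements of $\mZ_\gamma$, $\gamma\leq n/2$, tend to zero at infinity.

(ii) The model of $\nabla^m$ is the $m$th covariant derivative on the cone for the limiting unitary connection. Choose a radial ray on which $u_\infty$ does not vanish identically. There $|u_\infty|^2$ is a polynomial in $r$, of degree $2j$ with $0\leq j<m$. It is also $r^{2b(u)-n}$ times a nonzero almost periodic function of $\log r$. Hence $b(u)-n/2=j$.

(iii) We may assume that $\nabla^mv\in L^p$. The means of $|v|$ and of $\rho^m|\nabla^mv|$ over $A_\rho$ tend to zero, since $v\in L^{p'}$ and $m<n/p$. By the interpolation inequality for derivatives on the rescaled annuli, so do the means of $|\nabla^jv|$ for $j<m$. Fatou's lemma gives $\liminf_{r\to\infty}|\nabla^jv|(r,y)=0$ for almost every $y$. Consequently
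\[
|\nabla^jv|(r,y)\lesssim\int_r^\infty|\nabla^{j+1}v|(s,y)\,ds .
\]
Since $(m-j)p<n$, the one dimensional Hardy inequality gives
\[
\|r^{j-m}\nabla^jv\|_{L^p(r\geq3)}\lesssim\|r^{j+1-m}\nabla^{j+1}v\|_p .
\]
The Poincar\'e inequality for $|\nabla^jv|$ on a large connected compact domain extends this bound to all of $M$. We apply it for $j=m-1,\dots,0$ in turn.

(iv) This is in the spirit of a theorem of Nomizu and Ozeki \cite{NO}; we give a direct argument. We may take $u$ real. Let $j\geq1$ be maximal with $\nabla^ju\neq0$, and put
\[
F=\tfrac12|\nabla^{j-1}u|^2,\qquad X=\operatorname{grad}F,\qquad B=\nabla X .
\]
Since $\nabla^ju$ is parallel,
\[
\la BZ,W\ra=\la\nabla_Z\nabla^{j-1}u,\nabla_W\nabla^{j-1}u\ra .
\]
So $B$ is parallel, nonnegative and nonzero. As $\nabla^2X=0$, the curvature satisfies $\Rm(X,\cdot)=0$. Differentiating this and using the second Bianchi identity gives
\[
(\nabla_X\Rm)(Z,W)=-\Rm(BZ,W)-\Rm(Z,BW).
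\]

The field $X$ grows at most linearly, so its flow is complete. Consider a flow line through a point where $X\neq0$. Along it $|X|$ is nondecreasing, so $F\to\infty$, and the line leaves every compact set in forward time. Let $Z,W$ be parallel along this line and be eigenvectors of $B$, with eigenvalues $\mu,\mu'\geq0$. At time $s$, the norm $|\Rm(Z,W)|$ is a constant multiple of $e^{-(\mu+\mu')s}$.

The curvature of $M$ is bounded and tends to zero at infinity. Letting $s\to-\infty$ if $\mu+\mu'>0$, and $s\to+\infty$ if $\mu+\mu'=0$, we see that the constant is zero. So $\Rm=0$ on $\{X\neq0\}$, and this set is dense because $\nabla X\neq0$. Thus $M$ is flat. By Bieberbach's theorem, a complete flat manifold with Euclidean volume growth is $\RR^n$. \qed

\begin{thebibliography}{99}

\bibitem{Ag} S. Agmon, \emph{Lectures on exponential decay of solutions of second-order elliptic equations}, Mathematical Notes 29, Princeton University Press, 1982.

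\bibitem{Ba} R. Bartnik, \emph{The mass of an asymptotically flat manifold}, Comm. Pure Appl. Math. 39 (1986), 661--693.

\bibitem{Ca} G. Carron, \emph{Riesz transform on manifolds with quadratic curvature decay}, Rev. Mat. Iberoam. 33 (2017), 749--788.

\bibitem{CCH} G. Carron, T. Coulhon, A. Hassell, \emph{Riesz transform and $L^p$-cohomology for manifolds with Euclidean ends}, Duke Math. J. 133 (2006), 59--93.

\bibitem{CJLL} R. Chen, R. Jiang, B. Li, H.-Q. Li, \emph{The Coulhon--Duong conjecture for the Riesz transform on complete Riemannian manifolds}, arXiv:2609.23503.

\bibitem{DDY} Q. Deng, Y. Ding, X. Yao, \emph{Riesz transforms associated with higher-order Schr\"odinger type operators}, arXiv:1603.08171.

\bibitem{DS} M. Dimassi, J. Sj\"ostrand, \emph{Spectral asymptotics in the semi-classical limit}, Cambridge University Press, 1999.

\bibitem{GH1} C. Guillarmou, A. Hassell, \emph{Resolvent at low energy and Riesz transform for Schr\"odinger operators on asymptotically conic manifolds. I}, Math. Ann. 341 (2008), 859--896; arXiv:math/0701515.

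\bibitem{GH2} C. Guillarmou, A. Hassell, \emph{Resolvent at low energy and Riesz transform for Schr\"odinger operators on asymptotically conic manifolds. II}, Ann. Inst. Fourier 59 (2009), 1553--1610.

\bibitem{GS} C. Guillarmou, D. A. Sher, \emph{Low energy resolvent for the Hodge Laplacian: applications to Riesz transform, Sobolev estimates and analytic torsion}, arXiv:1310.4694.

\bibitem{GP} B. G\"uneysu, S. Pigola, \emph{The Calder\'on--Zygmund inequality and Sobolev spaces on noncompact Riemannian manifolds}, Adv. Math. 281 (2015), 353--393.

\bibitem{HW} Y. Han, B. Wang, \emph{The covariant Riesz transforms on Riemannian manifolds}, arXiv:2603.22963.

\bibitem{HL} A. Hassell, P. Lin, \emph{The Riesz transform for homogeneous Schr\"odinger operators on metric cones}, Rev. Mat. Iberoam. 30 (2014), 477--522.

\bibitem{He} D. He, \emph{Riesz transform on complete Riemannian manifolds via harmonic annihilation}, arXiv:2612.03371.

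\bibitem{KMVZZ} R. Killip, C. Miao, M. Visan, J. Zhang, J. Zheng, \emph{Sobolev spaces adapted to the Schr\"odinger operator with inverse-square potential}, Math. Z. 288 (2018), 1273--1298.

\bibitem{KP} K. Kr\"oncke, O. L. Petersen, \emph{Long-time estimates for heat flows on asymptotically locally Euclidean manifolds}, arXiv:2006.06662.

\bibitem{Li} H.-Q. Li, \emph{La transformation de Riesz sur les vari\'et\'es coniques}, J. Funct. Anal. 168 (1999), 145--238.

\bibitem{LM} R. B. Lockhart, R. C. McOwen, \emph{Elliptic differential operators on noncompact manifolds}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 12 (1985), 409--447.

\bibitem{Me} R. B. Melrose, \emph{The Atiyah--Patodi--Singer index theorem}, A K Peters, 1993.

\bibitem{NO} K. Nomizu, H. Ozeki, \emph{A theorem on curvature tensor fields}, Proc. Nat. Acad. Sci. USA 48 (1962), 206--207.

\bibitem{Sh} Z. Shen, \emph{Bounds of Riesz transforms on $L^p$ spaces for second order elliptic operators}, Ann. Inst. Fourier 55 (2005), 173--197.

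\bibitem{St} E. M. Stein, \emph{Harmonic analysis}, Princeton University Press, 1993.

\end{thebibliography}

\end{document}
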